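\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\thesection.}{1em}{}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rt}{\varnothing}

\title{Existence of Optimal Equilibria with Fiat Money in Stochastic Overlapping Generations Economies}
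\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can a constant stock of fiat money always support a Pareto optimum in an overlapping generations economy? I prove that every consumption-loan economy with finite Markov shocks and sequentially complete markets has a conditionally Pareto optimal equilibrium with passive money, for a suitable initial distribution of wealth. The numbers of commodities, household types and periods of life are arbitrary, and nothing is assumed about savings or curvature. If no barter equilibrium is optimal, then an optimal monetary equilibrium exists for every initial generation, and a stationary one exists as well. Existence extends to almost every non-stationary economy drawn from a stationary process. For a given non-stationary economy, the prone-to-savings condition of Dognini (2025) can be replaced by the absence of optimal barter equilibria in its limit economies. Finally, I construct an economy with i.i.d.\ shocks that has optimal equilibria but no stationary one.
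\end{abstract}

\section{Introduction}\label{sec1}

\textsc{Competitive equilibria} of overlapping generations economies can be inefficient, and since Samuelson (1958) fiat money has been the proposed remedy. The proposal contains two claims. The first is that some equilibrium with a constant money stock is Pareto optimal. The second, emphasized by Wallace (1980) and tied to the Hahn (1965) problem, is that money can have value, and can restore optimality, whenever the barter equilibria are inefficient.

It is well understood how to recognize an optimal equilibrium. The criterion of Cass (1972) was carried over to exchange economies by Balasko and Shell (1980), and to uncertainty by Chattopadhyay and Gottardi (1999) and Bloise and Calciano (2008). Much less is known about whether any equilibrium meets it, and Cass, Okuno and Zilcha (1979) showed that both claims need qualification.

In deterministic stationary economies, one looks for an optimal steady state (e.g., Okuno and Zilcha, 1983; Kehoe and Levine, 1984; Benveniste and Cass, 1986). Burke (1995) showed that existence generically survives small non-stationary perturbations. Far from stationarity, Dognini (2025, 2026) obtained optimal monetary equilibria in deterministic economies that are \emph{prone to savings}, meaning that in every period low savings can only occur at a rate of return below the growth rate.

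Under uncertainty, the existence results that I know of have one commodity and two-period lives. Aiyagari and Peled (1991) treat finite Markov shocks, Manuelli (1990) and Barbie and Kaul (2022) treat general state spaces, and Barbie and Hillebrand (2018) add capital. These papers solve for prices as functions of the natural state. With several commodities, equilibria that depend only on the current shocks generally do not exist (Spear, 1985), and longer lives also make the distribution of wealth a state variable. Duffie, Geanakoplos, Mas-Colell and McLennan (1994) construct ergodic equilibria on an enlarged state space, but their method does not select optimal equilibria when the only outside asset is money. To my knowledge, both claims have remained unproved for general stochastic economies.

The main contribution of this paper is to prove both claims for economies with finite Markov shocks and any numbers of commodities, household types and periods of life (Theorem \ref{thmMarkov}). As with a steady state, the first claim leaves the initial distribution of wealth free. The second holds for every initial generation.

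The second contribution concerns non-stationary economies. If the fundamentals are drawn from any stationary process, then almost every resulting economy has an optimal equilibrium (Theorem \ref{thmAS}). This is new to my knowledge even without shocks. For a given economy, deterministic or not, an optimal monetary equilibrium exists unless some limit of its continuation economies has an optimal barter equilibrium (Theorem \ref{thmMonetary}). Under differentiability, this condition is necessary and sufficient for optimality to be characterized by a floor on real balances (Theorem \ref{thmChar}).

The third contribution is to settle the role of stationarity. If no barter equilibrium of a Markov economy is optimal, there is a stationary optimal equilibrium (Theorem \ref{thmStationary}). In general there is none (Theorem \ref{thmCounter}). The classical theorem on optimal steady states therefore has no direct stochastic analogue.

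The idea behind the existence theorems is short. Truncate the economy and redeem money for commodities at the last date. Then restart the economy at the node where real balances are \emph{smallest}. From that node, money buys at least as much in every future event as it does today, so no riskless real bond can cost more than par. This bound survives the passage to the limit, even if the value of money vanishes, and it implies optimality. The step resembles the Collatz--Wielandt bound for a dominant root, with the event tree in place of a finite matrix. The truncation, and the treatment of the first dates as part of a long-standing economy, are adapted from Dognini (2025).

Section \ref{sec2} describes the economy and Section \ref{sec3} states the existence theorems. Section \ref{sec4} deals with stationary equilibria and with the limits of the results, and Section \ref{sec5} concludes. Proofs are in the Appendix.

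\section{The overlapping generations economy}\label{sec2}

Let $S$ be a finite set of shocks. The event tree $\Sigma$ is the set of finite words in $S$, with root $\rt$. The \emph{date} of a node $\sigma$ is its length $|\sigma|$, and $\sigma\leq\tau$ means that $\sigma$ is a prefix of $\tau$. The economy is deterministic when $S$ is a singleton. There are $L\geq1$ perishable commodities at each node. I write $\Vert\cdot\Vert$ for the sum norm and $\one$ for a vector of ones.

At each node a generation of $I$ households is born and lives for $A+1$ periods, $A\geq1$. Let $W=\{w\in\Sigma\mid |w|\leq A\}$. The generation born at $\sigma$ consumes at the nodes $\sigma w$, $w\in W$, so its consumption space is $\R^{LW}_{+}$. Its characteristics are given by a point $\theta$ in a compact metric space $\Theta$.\footnote{Bounded growth of population or productivity, deterministic or random, is covered by a change of units. If commodities are measured at each node relative to the size of the economy there, growth factors become parameters of utilities and endowments, and hence part of $\theta$. The prices below then correspond to $H_tp_t$ in Dognini (2025).}

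\begin{assumption}[Households]\label{assH}
For each $i\leq I$, the endowment $e^{i}:\Theta\to\R^{LW}_{+}$ and the utility function $u^{i}:\R^{LW}_{+}\times\Theta\to\R$ are continuous, and $u^{i}(\cdot,\theta)$ has no local maxima. For every $p\in\R^{LW}_{++}$, it has a unique maximizer $x^{i}(p,\theta)$ on $\{c\geq0\mid p\cdot(c-e^{i}(\theta))\leq0\}$.
\end{assumption}

The excess demand of a generation, $\zeta(p,\theta)=\sum_{i}(x^{i}(p,\theta)-e^{i}(\theta))$, is then continuous, homogeneous of degree zero and bounded below, and it satisfies Walras' law.

\begin{assumption}[Boundary behavior]\label{assB}
If $(p^{n},\theta^{n})\to(p,\theta)$, where $p^{n}\gg0$ and $p\neq0$ has a zero coordinate, then $\Vert\zeta(p^{n},\theta^{n})\Vert\to\infty$.
\end{assumption}

Both assumptions hold if utilities are continuous, strictly increasing and strictly quasiconcave and $\sum_{i}e^{i}(\theta)\gg0$. After an increasing transformation, they also cover expected utility with constant relative risk aversion. They are maintained throughout the paper.

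An \emph{economy} is a map $\E:\Sigma\to\Theta$. The set $\Theta^{\Sigma}$ of economies is compact in the product topology. The \emph{continuation} of $\E$ at $\sigma$ is the economy $\E^{\sigma}(\tau)=\E(\sigma\tau)$.

Fix any $\bar e\geq1$ with $\sum_{i}e^{i}(\theta)\leq\bar e\one$ for all $\theta$, and let $\beta=(A+2)\bar e$. By Assumption \ref{assB} and compactness, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{eqKappa}
\zeta(p,\theta)\leq\beta\one\implies p_{k}/p_{l}\geq\kappa\quad\text{for all coordinates }k,l.
\end{equation}
Let $\K$ be the set of present-value price systems $p:\Sigma\to\R^{L}_{++}$ such that $\Vert p(\rt)\Vert=1$ and, for all $\sigma$ and $s$, the ratio of any two coordinates of $(p(\sigma),p(\sigma s))$ is at least $\kappa$. This set is compact. For $p\in\K$, define
\[
p^{\sigma}(\tau)=\frac{p(\sigma\tau)}{\Vert p(\sigma)\Vert},\qquad p_{\sigma}=(p(\sigma w))_{w\in W},\qquad P_{n}(p)=\sum_{|\tau|=n}\Vert p(\tau)\Vert .
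\]
Thus $p^{\sigma}\in\K$ is the continuation of $p$, the vector $p_{\sigma}$ lists the prices faced by generation $\sigma$, and $P_{n}$ is the price of a riskless bond that pays the basket $\one$ at date $n$.

\section{The set of equilibria and the existence theorems}\label{sec3}

Given $\E$ and $p\in\K$, let $z_{\sigma}(\tau)\in\R^{L}$ be the component of $\zeta(p_{\sigma},\E(\sigma))$ at node $\tau$, with $z_{\sigma}(\tau)=0$ if $\tau\notin\sigma W$. At dates $|\tau|\geq A$ all ages are present, and \emph{markets clear at $\tau$} if $\sum_{\sigma\leq\tau}z_{\sigma}(\tau)=0$. The net financial wealth brought into such a node by earlier generations is
\begin{equation}\label{eqV}
v(\tau)=\sum_{\sigma<\tau}\ \sum_{\rho\geq\tau}p(\rho)\cdot z_{\sigma}(\rho).
\end{equation}
If markets clear at $\tau$, then Walras' law for generation $\tau$ gives
\begin{equation}\label{eqAdd}
v(\tau)=\sum_{s\in S}v(\tau s).
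\end{equation}
For $|\tau|<A$, I use (\ref{eqAdd}) as the definition of $v(\tau)$.

The lifetime budget constraints describe sequential trade in one unit of fiat money and a full set of one-period Arrow securities in zero net supply. So $v(\tau)$ is the present value of the money stock at $\tau$, and (\ref{eqAdd}) is the no-arbitrage condition for an asset that pays no dividends. \emph{Real balances} are $m(\tau)=v(\tau)/\Vert p(\tau)\Vert$.

\begin{definition}\label{defEq}
For $j\geq A$, the set $\V_{j}(\E)$ of \emph{$j$-sighted equilibria} consists of all $p\in\K$ such that markets clear at dates $A,\ldots,j$ and $v\geq0$ at dates $0,\ldots,j+1$. The \emph{set of equilibria} is $\Hc(\E)=\bigcap_{j\geq A}\V_{j}(\E)$. An equilibrium is \emph{monetary} if $v(\rt)>0$. Otherwise $v\equiv0$, and it is a \emph{barter} equilibrium.
\end{definition}

As in Dognini (2025), the first dates only serve to generate the positions inherited by the households alive at date $A$. From any node of that date on, all markets clear, the money stock is constant and there are no transfers. With time-separable expected utility, the past matters only through the financial wealth of the living. An element of $\Hc(\E)$ can then be reached by a single initial redistribution.

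The classical model fixes the initial condition instead. An \emph{initial generation} $\G$ is a finite set of households who consume at the nodes of dates $0,\ldots,A-1$. They have nonnegative endowments whose sum is at most $\bar e\one$, and money holdings $\mu^{h}\geq0$ that sum to one. Their utilities are continuous, have no local maxima, and have a unique maximizer on every budget set with positive prices. A price system $p\in\Hc(\E)$ is an \emph{equilibrium of $(\E,\G)$} if markets also clear at dates $0,\ldots,A-1$ when each $h\in\G$ has wealth $p\cdot e^{h}+\mu^{h}v(\rt)$.

\begin{definition}\label{defPO}
An equilibrium with allocation $(x^{h})$ is \emph{optimal} if there is no allocation $(y^{h})$ with $\sum_{h}y^{h}(\tau)\leq\sum_{h}x^{h}(\tau)$ at every node and $u^{h}(y^{h})\geq u^{h}(x^{h})$ for every household, with at least one strict inequality. For $(\E,\G)$, the households of $\G$ are included. The set of optimal equilibria of $\E$ is $\Hc^{PO}(\E)$.
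\end{definition}

Households born at different nodes are different households, so this is conditional Pareto optimality. The first lemma is a sufficient condition of a familiar kind (compare Balasko and Shell, 1980, and Chattopadhyay and Gottardi, 1999). It needs no bounds on curvature.

\begin{lemma}\label{lemOpt}
An equilibrium of $\E$ or of $(\E,\G)$ with $\liminf_{n}P_{n}<\infty$ is optimal.
\end{lemma}

\begin{definition}\label{defWPS}
Let $\X_{k}$ be the closure of $\{\E^{\sigma}\mid|\sigma|\geq k\}$. The elements of $\bigcap_{k}\X_{k}$ are the \emph{limit economies} of $\E$. The economy $\E$ is \emph{weakly prone to savings} if no limit economy has a barter equilibrium with $P_{n}\leq1$ for all $n$.
\end{definition}

By Lemma \ref{lemOpt}, $\E$ is weakly prone to savings whenever no limit economy has an optimal barter equilibrium.\footnote{This last condition does not depend on the choice of $\bar e$ and $\kappa$. The continuation of an optimal barter equilibrium at a node of date $A$ is again an optimal barter equilibrium, and by market clearing and (\ref{eqKappa}) it belongs to $\K$ for every admissible choice. The bound on the endowments of $\G$ is therefore harmless.} The property has a finite-horizon form.

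\begin{lemma}\label{lemTest}
The economy $\E$ is weakly prone to savings if, and only if, there is $N\geq A$ such that, for all $\E'\in\X_{N}$ and $p\in\V_{N}(\E')$,
\begin{equation}\label{eqTest}
m(\rt)\leq\frac1N\implies P_{n}(p)>1+\frac1N\quad\text{for some }1\leq n\leq N.
\end{equation}
\end{lemma}

In a deterministic economy with two-period lives, $m$ is real savings per capita. The prone-to-savings condition of Dognini (2025) then requires low savings to force $P_{1}\geq1+\varepsilon$, in every period and whether or not markets clear. Condition (\ref{eqTest}) allows any maturity and only concerns market-clearing paths. In particular, the rate of return under barter may exceed the growth rate for many periods in a row.\footnote{On the other hand, Dognini does not need a compact set of characteristics, and he lets the number of commodities vary over time. He takes the Cass criterion as an assumption, which is not needed here.}

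Equilibria will be calculated from the following finite economies.

\begin{definition}\label{defTrunc}
For $T\geq A$, the \emph{truncation} $\F_{T}(\E,\G)$ is the finite exchange economy formed by $\G$ and the generations born at dates $0,\ldots,T$, in which money is redeemed for commodities: each $h\in\G$ owns an additional endowment $\mu^{h}\one$ at every node of date $T+1$. Its equilibrium prices are normalized by $\Vert p(\rt)\Vert=1$ and extended beyond date $T+A$ by $p(\tau s)=p(\tau)$.
\end{definition}

\begin{lemma}\label{lemTrunc}
The truncation $\F_{T}(\E,\G)$ has an equilibrium with strictly positive prices. Every such equilibrium belongs to $\V_{T}(\E)$, has $m=1$ at date $T+1$, and satisfies $v(\rt)=P_{T+1}$ and $m(\sigma)\geq\kappa^{T+1-|\sigma|}$ for $|\sigma|\leq T+1$.
\end{lemma}

\begin{theorem}\label{thmMonetary}
Let $\E$ be weakly prone to savings, let $N$ be given by Lemma \ref{lemTest}, and let $\delta=\kappa^{N}\min\{\kappa^{N},1/N\}$. For every initial generation $\G$, the economy $(\E,\G)$ has an optimal monetary equilibrium with $m\geq\delta$ at every node. In fact, if $p^{T}$ is any equilibrium of $\F_{T}(\E,\G)$, then every accumulation point of $(p^{T})_{T\geq A}$ is such an equilibrium.
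\end{theorem}

Theorem \ref{thmMonetary} allows any dependence of the fundamentals on the history. It also extends the backward calculation of Dognini (2025) to uncertainty and long lives, with a single terminal condition in place of a family of tail economies.

An economy is \emph{Markov} if the characteristics of a generation depend only on the shock at its birth. Given $(\theta_{s})_{s\in S}$ and an initial shock $s$, this economy is $\E_{s}$, where $\E_{s}(\rt)=\theta_{s}$ and $\E_{s}(\sigma s')=\theta_{s'}$. The next theorem is the main result.

\begin{theorem}\label{thmMarkov}
Every Markov economy $\E_{s}$ has an optimal equilibrium. Moreover, if it has no optimal barter equilibrium, then $(\E_{s},\G)$ has an optimal monetary equilibrium for every initial generation $\G$.
\end{theorem}

With one commodity, two-period lives and one household per generation, barter means autarky. The hypothesis of the second part then corresponds to the dominant root condition of Aiyagari and Peled (1991).

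Now let the fundamentals also change over time in a foreseen way, as in a demographic transition. An \emph{environment} is a sequence $\omega=(\omega_{t})_{t\geq0}$ in $\Theta^{S}$. Together with an initial shock $s$, it defines the economy $\E[\omega,s]$ that assigns $\omega_{0}(s)$ to the root and $\omega_{t}(s')$ to each node of date $t\geq1$ ending in $s'$.

\begin{theorem}\label{thmAS}
Let $\Pi$ be a shift-invariant probability measure on environments. For $\Pi$-almost every $\omega$ and every $s\in S$, the economy $\E[\omega,s]$ has an optimal equilibrium.
\end{theorem}

The realized economy in Theorem \ref{thmAS} need not be close to any stationary one. For instance, tastes, endowments and fertility may be quasi-periodic, or may be drawn independently for each date.

The last result of this section uses one smooth household.

\begin{assumption}[Differentiability]\label{assD}
The demand $x^{1}(p,\theta)$ is strictly positive, and the gradient $\nabla_{c}u^{1}(c,\theta)$ exists, is continuous and does not vanish on $\R^{LW}_{++}\times\Theta$.
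\end{assumption}

\begin{theorem}\label{thmChar}
Under Assumption \ref{assD}, the following are equivalent.
\begin{enumerate}
\item[(i)] The economy $\E$ is weakly prone to savings.
\item[(ii)] No limit economy of $\E$ has an optimal barter equilibrium.
\item[(iii)] There is $\delta>0$ such that an equilibrium of $\E$, or of any of its limit economies, is optimal if and only if $m\geq\delta$ at every node.
\end{enumerate}
In this case, $\Hc^{PO}(\E)$ is non-empty and compact.
\end{theorem}

Dognini (2025) showed that real savings identify the optimal equilibria of prone-to-savings economies. Theorem \ref{thmChar} finds the exact class of economies in which a floor on real balances does so.

\section{Stationary equilibria and the limits of the theorems}\label{sec4}

Consider a Markov economy whose shocks have a transition matrix $\pi$ with positive entries. On the compact set $Y=\{(s,p)\mid p\in\Hc(\E_{s})\}$, time moves the state $(s,p)$ to $(s',p^{s'})$ with probability $\pi(s,s')$.

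\begin{definition}\label{defStat}
A \emph{stationary equilibrium} is an invariant probability measure of this Markov process. It is optimal, or monetary, if almost every equilibrium in it is.
\end{definition}

In a stationary equilibrium, relative prices, consumption and real balances are stationary processes. The notion is broad. It includes prices that depend on finitely or infinitely many past shocks, and Markov equilibria without sunspots that have an invariant distribution on some state space.

\begin{theorem}\label{thmStationary}
A Markov economy with no optimal barter equilibrium has an ergodic stationary equilibrium that is optimal and monetary.
\end{theorem}

The hypothesis cannot be dropped.

\begin{theorem}\label{thmCounter}
There is a Markov economy with two equally likely i.i.d.\ shocks, two commodities and two-period lives, satisfying Assumptions \ref{assH}--\ref{assD}, that has optimal equilibria but no optimal stationary equilibrium. Moreover, for some initial generation $\G$, no equilibrium of the classical economy is optimal.
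\end{theorem}

In this economy, the optimal equilibria owe their efficiency to histories that have high state prices and low probability. The long-run distribution ignores those histories. The second statement shows that the initial condition must be left free in the first part of Theorem \ref{thmMarkov}.

The households in the proof come from the next lemma, a global form of the construction of Mantel (1976). Their utilities are concave and homothetic, but they are not expected utilities.

\begin{lemma}\label{lemMantel}
Let $g:\R^{n}_{+}\setminus\{0\}\to\R^{n}$ be smooth and homogeneous of degree zero, with $p\cdot g(p)=0$. Then $g$ is the aggregate excess demand, on all of $\R^{n}_{++}$, of $n$ households that satisfy Assumption \ref{assH}. The same holds if $g$ depends affinely on a parameter $\theta\in[0,1]$.
\end{lemma}

The lemma also shows that ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thmAS}. Examples of this kind are well known; see Burke (1995) and the references there.

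\begin{example}
Let $|S|=L=A=1$ and $\Theta=[0,1]$, and let $r_{t}=p_{t}/p_{t+1}$. The young save $f_{0}(r_{t})+\theta_{t}f_{1}(r_{t})$. The function $f_{0}$ is smooth, vanishes on $[1/2,2]$, is negative below this interval and positive above it, and equals $(1-1/r)/2$ near $0$ and near $\infty$. The function $f_{1}$ is smooth with compact support in $(0,\infty)$, satisfies $|f_{1}|\leq1$ and $(r-1/2)f_{1}(r)\geq0$, and is positive on $(1/2,2]$. This behavior is generated by one household with utility $c_{0}c_{1}$ and endowment $(1,1)$, together with two households from Lemma \ref{lemMantel}.

Take $\theta_{t}=4^{-t}$, a sequence in the support of independent uniform draws. In equilibrium, savings equal $m_{t}\geq0$, so $r_{t}\geq1/2$, and $m_{t+1}=r_{t}m_{t}$. If $m_{0}>0$, then $m_{t}\geq2^{-t}m_{0}>\theta_{t}$ for large $t$. This forces $r_{t}>2$ and makes $m_{t}$ unbounded, which is impossible. So the only equilibrium is barter, with $r_{t}=1/2$. A small constant transfer from young to old among the Cobb--Douglas households improves on it. In agreement with Theorem \ref{thmMonetary}, the limit economy $\theta_{t}\equiv0$ has the optimal barter equilibrium $r_{t}\equiv1$.
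\end{example}

\section{Concluding remarks}\label{sec5}

Passive money can support an optimum in a much larger class of consumption-loan economies than steady-state methods reach. It is enough that the fundamentals recur, either through Markov shocks or, almost surely, through a stationary environment. A propensity to save plays a different role: it makes the optimal equilibrium monetary and attainable from every initial generation.

The results also say how to calculate these equilibria. In an economy that is weakly prone to savings, any sequence of truncations in which money is redeemed at the end will do. In a Markov economy whose truncations have real balances approaching zero somewhere, one should restart at the node where they are smallest.

The proofs use a finite set of shocks, sequentially complete markets and the absence of production. I do not know whether Theorem \ref{thmMarkov} holds with a continuum of shocks or with capital accumulation.

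\appendix
\section*{Appendix}

Three facts are used repeatedly.

\smallskip
\noindent\textbf{(F1)} For $p\in\K$, the normalized vectors $p_{\sigma}/\Vert p(\sigma)\Vert$ lie in a fixed compact subset of $\R^{LW}_{++}$. Hence there is $\bar m$ with $|m(\tau)|\leq\bar m$ for all $\E$, $p$ and $\tau$. Each $m(\tau)$ is continuous in $(\E,p)$, and the set $\{(\E,p)\mid p\in\V_{j}(\E)\}$ is compact.

\smallskip
\noindent\textbf{(F2)} If $p\in\V_{j}(\E)$ and $|\sigma|\leq j-A$, then $p^{\sigma}\in\V_{j-|\sigma|}(\E^{\sigma})$, and its real balances at $\tau$ equal $m(\sigma\tau)$. For $|\tau|\geq A$ this holds because only generations born at or after $\sigma$ enter (\ref{eqV}) and market clearing at $\sigma\tau$. For $|\tau|<A$ it follows from (\ref{eqAdd}).

\smallskip
\noindent\textbf{(F3)} If $p\in\V_{j}(\E)$ and $|\sigma|+n\leq j+1$, then (\ref{eqAdd}) gives
\begin{equation}\label{eqKey}
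m(\sigma)=\sum_{|\tau|=n}\Vert p^{\sigma}(\tau)\Vert\,m(\sigma\tau)\ \geq\ P_{n}(p^{\sigma})\min_{|\tau|=n}m(\sigma\tau).
\end{equation}
Since $\Vert p(\sigma s)\Vert\geq\kappa\Vert p(\sigma)\Vert$, we also have $m(\sigma)\geq\kappa\,m(\sigma s)$ for $|\sigma|\leq j$. For the same reason, $P_{n+1}(p)\geq\kappa P_{n}(p)$ and $P_{n+1}(p)\geq\kappa P_{n}(p^{s})$.

\begin{proof}[Proof of Lemma \ref{lemOpt}]
Let $(y^{h})$ use no more resources than $(x^{h})$ at any node and leave no household worse off. Put $\Delta^{h}=y^{h}-x^{h}$ and $g^{h}=p\cdot\Delta^{h}$. By Walras' law and uniqueness of demand, $g^{h}\geq0$, with equality only if $\Delta^{h}=0$.

Markets clear from date $A$ on. So, for a household born at $\sigma$ with $|\sigma|\geq A$, both $x^{h}$ and $y^{h}$ lie in $[0,\beta]^{LW}$. Fix $\varepsilon>0$. Consider the set of all $(q,\theta,i,y)$ such that $q$ lies in the compact set of (F1), $y\in[0,\beta]^{LW}$, $u^{i}(y,\theta)\geq u^{i}(x^{i}(q,\theta),\theta)$ and $\Vert y-x^{i}(q,\theta)\Vert_{\infty}\geq\varepsilon$. This set is compact, and $q\cdot(y-x^{i}(q,\theta))$ is positive on it. Hence there is $c_{\varepsilon}>0$ such that $\Vert\Delta^{h}\Vert_{\infty}\geq\varepsilon$ implies $g^{h}\geq c_{\varepsilon}\Vert p(\sigma)\Vert$. It follows that
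\begin{equation}\label{eqStrict}
\Vert p(\sigma)\Vert\,\Vert\Delta^{h}\Vert_{\infty}\leq\varepsilon\Vert p(\sigma)\Vert+\frac{\beta}{c_{\varepsilon}}\,g^{h}.
\end{equation}

Let $G_{n}$ be the sum of $g^{h}$ over the households born before date $n$, including those of $\G$ if present. Multiply the resource constraint at $\tau$ by $p(\tau)$ and sum over $|\tau|<n$. This gives
\[
G_{n}\leq\sum_{h\text{ born before }n}\ \sum_{|\tau|\geq n}p(\tau)\cdot\Delta^{h}(\tau).
\]
For $n\geq2A$, only households born at dates $n-A,\ldots,n-1$ contribute to the right side. By (F1), each contributes at most a constant times $\Vert p(\sigma)\Vert\Vert\Delta^{h}\Vert_{\infty}$. By (F3), $P_{n-k}\leq\kappa^{-k}P_{n}$. So there is a constant $C$, independent of $n$ and $\varepsilon$, such that
\[
G_{n}\leq C\beta P_{n}\qquad\text{and}\qquad G_{n}\leq C\varepsilon P_{n}+\frac{C\beta}{c_{\varepsilon}}\,(G_{n}-G_{n-A}),
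\]
where the second inequality uses (\ref{eqStrict}). By the first, the nondecreasing sequence $G_{n}$ has a finite limit $G_{\infty}$, so $G_{n}-G_{n-A}\to0$. By the second, $G_{\infty}\leq C\varepsilon\liminf_{n}P_{n}$. As $\varepsilon$ is arbitrary, $G_{\infty}=0$, and so $y^{h}=x^{h}$ for all $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemTest}]
For $j\geq A$, let $C_{j}$ be the set of pairs $(\E',p)$ with $\E'\in\X_{j}$, $p\in\V_{j}(\E')$, $m(\rt)\leq1/j$ and $P_{n}(p)\leq1+1/j$ for $1\leq n\leq j$. These sets are nested, and they are compact by (F1). Their intersection consists of the limit economies paired with their barter equilibria that satisfy $P_{n}\leq1$ for all $n$. It is empty if, and only if, some $C_{N}$ is empty, which is the stated condition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemTrunc}]
The commodities of $\F_{T}$ are those at nodes of date at most $T+A$. On strictly positive prices, its aggregate excess demand is continuous, homogeneous of degree zero and bounded below, and it satisfies Walras' law.

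Suppose that prices converge to a nonzero vector $p$ with a zero coordinate. The sets $\sigma W$, $|\sigma|\leq T$, cover all nodes of $\F_{T}$, and the set of a node overlaps those of its successors. So some $p_{\sigma}$ is nonzero and has a zero coordinate. By Assumption \ref{assB} and the lower bound, aggregate excess demand is unbounded above along the sequence. A function with these five properties has a strictly positive zero (Mas-Colell, Whinston and Green, 1995, Proposition 17.C.1).

At any such zero, the supply of each commodity is at most $(A+1)\bar e+1\leq\beta$, so (\ref{eqKappa}) applies to every generation. Each pair $(\tau,\tau s)$ with $|\tau s|\leq T+A$ lies in some $\sigma W$ with $|\sigma|\leq T$. Hence $p\in\K$.

At dates $A,\ldots,T$, market clearing in $\F_{T}$ is market clearing in $\E$. Now let $|\tau|=T+1$. The generations of $\F_{T}$ that trade at nodes $\rho\geq\tau$ are born at nodes $\sigma<\tau$. So $\sum_{\sigma<\tau}z_{\sigma}(\rho)$ equals $\one$ for $\rho=\tau$ and $0$ for $\rho>\tau$. By (\ref{eqV}), $v(\tau)=\Vert p(\tau)\Vert$. Then (\ref{eqAdd}) gives $v>0$ at all earlier dates and $v(\rt)=P_{T+1}$. Thus $p\in\V_{T}(\E)$, and the lower bound on $m$ follows from (F3).
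\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMonetary}]
Let $T\geq N$, and let $\sigma$ minimize the real balances $m$ of $p^{T}$ over the nodes with $N\leq|\sigma|\leq T+1$. By Lemma \ref{lemTrunc}, $m(\sigma)>0$.

If $|\sigma|>T-N$, the same lemma gives $m(\sigma)\geq\kappa^{N}$. If $|\sigma|\leq T-N$, then $\E^{\sigma}\in\X_{N}$ and, by (F2), $(p^{T})^{\sigma}\in\V_{N}(\E^{\sigma})$. Since $\sigma$ is a minimizer, (\ref{eqKey}) gives $P_{n}((p^{T})^{\sigma})\leq1$ for all $n\leq N$. By (\ref{eqTest}), $m(\sigma)>1/N$.

In both cases, $m\geq\min\{\kappa^{N},1/N\}$ at dates $N,\ldots,T+1$. By (F3), $m\geq\delta$ at dates $0,\ldots,T+1$.

Since $\K$ is compact, accumulation points exist. Let $p$ be one. By (F1), $p\in\Hc(\E)$ and $m\geq\delta$ at every node. In $\F_{T}$, household $h\in\G$ has wealth $p^{T}\cdot e^{h}+\mu^{h}P_{T+1}(p^{T})$, and $P_{T+1}(p^{T})$ is the value $v(\rt)$ at $p^{T}$. By continuity of demand, markets also clear at dates $0,\ldots,A-1$ in the limit. So $p$ is a monetary equilibrium of $(\E,\G)$. Finally, (\ref{eqKey}) gives $P_{n}(p)\leq\bar m/\delta$ for all $n$, and Lemma \ref{lemOpt} shows that $p$ is optimal, both for $(\E,\G)$ and for $\E$.
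\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMarkov}]
The limit economies of $\E_{s}$ are the $\E_{s'}$, $s'\in S$. Suppose that $\E_{s}$ is not weakly prone to savings. Then some $\E_{s'}$ has a barter equilibrium $p$ with $P_{n}(p)\leq1$ for all $n$. By (F2) and (F3), $p^{s}$ is a barter equilibrium of $\E_{s}$ with $P_{n}(p^{s})\leq1/\kappa$. It is optimal by Lemma \ref{lemOpt}.

If instead $\E_{s}$ is weakly prone to savings, Theorem \ref{thmMonetary} gives an optimal monetary equilibrium for every $\G$. This equilibrium belongs to $\Hc^{PO}(\E_{s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAS}]
Let $\Omega$ be the compact space of environments, and let $\Gamma$ denote the shift. Let $\Omega_{s}$ be the set of $\omega$ for which $\E[\omega,s]$ has an equilibrium with $\liminf_{n}P_{n}<\infty$. It is the projection of a Borel set, so it is universally measurable. By Lemma \ref{lemOpt}, it suffices to prove that $\Pi(\Omega_{s})=1$ for each $s$. By the ergodic decomposition, we may assume that $\Pi$ is ergodic.

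Let $\Omega^{*}=\bigcup_{s}\Omega_{s}$. By (F2) and (F3), $\omega\in\Omega^{*}$ implies $\Gamma\omega\in\Omega_{s}$ for every $s$. So $\Omega^{*}\subseteq\Gamma^{-1}\Omega^{*}$, which gives $\Pi(\Omega^{*})\in\{0,1\}$. It also gives $\Pi(\Omega_{s})\geq\Pi(\Omega^{*})$. It therefore suffices to prove that $\Pi(\Omega^{*})>0$.

\smallskip
\emph{Step 1: a stationary limit.} By Birkhoff's theorem, there is $\bar\omega$ such that the empirical distributions of $(\Gamma^{t}\bar\omega)_{t\geq0}$ converge weakly to $\Pi$. Fix an initial shock $\bar s$ and an initial generation $\G$. For each $T$, take an equilibrium of $\F_{T}(\E[\bar\omega,\bar s],\G)$, and let $m^{T}_{t}>0$ be its smallest real balance at date $t\leq T+1$. Define
\[
r^{T}_{t}=m^{T}_{t+1}/m^{T}_{t}\quad(t\leq T),\qquad r^{T}_{t}=1\quad(t>T).
\]
By (F3), $r^{T}_{t}\leq1/\kappa$. On the compact space $\Omega\times[0,1/\kappa]^{\mathbb{N}_{0}}$, let $\nu_{T}$ be the uniform distribution on the points $\Gamma^{t}(\bar\omega,r^{T})$, $0\leq t\leq T$. Let $\nu$ be a weak limit of a subsequence. It is shift-invariant, and its first marginal is $\Pi$. Since $m^{T}_{T+1}=1$ and $m^{T}_{0}\leq\bar m$,
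\[
\int\log r_{0}\,d\nu_{T}=-\frac{\log m^{T}_{0}}{T+1}\geq-\frac{\log\bar m}{T+1}.
\]
The function $\log r_{0}$ is upper semicontinuous and bounded above. So it is $\nu$-integrable, and $\int\log r_{0}\,d\nu\geq0$.

\smallskip
\emph{Step 2: restarting at the smallest real balance.} For $j\geq A$, let $Z_{j}$ be the set of $(\omega,r)$ for which there are $s$ and $p\in\V_{j}(\E[\omega,s])$ with
\begin{equation}\label{eqProd}
P_{n}(p)\,r_{0}r_{1}\cdots r_{n-1}\leq1
\end{equation}
for $1\leq n\leq j$. This set is compact by (F1). Let $t\leq T-j$, and continue the equilibrium of the truncation from a node of date $t$ at which $m=m^{T}_{t}$. By (\ref{eqKey}), the continuation satisfies $P_{n}m^{T}_{t+n}\leq m^{T}_{t}$ for $n\leq j$. With (F2), this shows that $\Gamma^{t}(\bar\omega,r^{T})\in Z_{j}$. Hence $\nu_{T}(Z_{j})\to1$ and, as $Z_{j}$ is closed, $\nu(Z_{j})=1$.

By compactness, for $\nu$-almost every $(\omega,r)$ there are $s$ and $p\in\Hc(\E[\omega,s])$ that satisfy (\ref{eqProd}) for all $n$. That is, $P_{n}(p)\leq e^{-\Lambda_{n}}$, where $\Lambda_{n}=\sum_{t<n}\log r_{t}$.

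\smallskip
\emph{Step 3: recurrence.} It remains to show that $\limsup_{n}\Lambda_{n}>-\infty$ with positive $\nu$-probability. This is a special case of a theorem of Kesten (1975), and it has a short proof.

Suppose that $\Lambda_{n}\to-\infty$ almost surely. Then $M=\max_{n\geq0}\Lambda_{n}$ is finite, and $M=\max\{0,\Lambda_{1}+M\circ\Gamma\}$. The difference
\[
D=M-M\circ\Gamma=\max\{-M\circ\Gamma,\Lambda_{1}\}
\]
lies between $\Lambda_{1}$ and $\Lambda_{1}^{+}$, so it is integrable. The functions $\min\{M,k\}-\min\{M\circ\Gamma,k\}$ have mean zero, are dominated by $|D|$ and converge to $D$. So $\int D\,d\nu=0$.

We have $D>\Lambda_{1}$ on the event that $\Lambda_{n}<0$ for all $n\geq1$. This event has positive probability, because almost surely the maximum is attained for a last time and $\nu$ is invariant. Hence $\int\Lambda_{1}\,d\nu<0$, which contradicts Step 1. We conclude that $\Pi(\Omega^{*})>0$.
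\end{proof}

\begin{proof}[Proof of Theorem \ref{thmChar}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lemOpt}. Assume (i), and take $N$ and $\delta$ as in Theorem \ref{thmMonetary}. Let $\E'$ be $\E$ or one of its limit economies, and let $p\in\Hc(\E')$. If $m\geq\delta$ everywhere, then $P_{n}\leq\bar m/\delta$, and $p$ is optimal.

For the converse, suppose that $m<\delta$ at some node. By (F3), $m<1/N$ at some node of date at least $N$. On the nodes of date at least $N$, define the function $f=(1/N-m)^{+}\not\equiv0$ and the operator
\[
(Q\varphi)(\sigma)=\sum_{s}\frac{\Vert p(\sigma s)\Vert}{\Vert p(\sigma)\Vert}\,\varphi(\sigma s).
\]
At these nodes $\E'^{\sigma}\in\X_{N}$. If $f(\sigma)>0$, then (\ref{eqTest}) gives $1\leq n\leq N$ with $P_{n}(p^{\sigma})>1+1/N$. Since $Qm=m\geq0$,
\[
(Q^{n}f)(\sigma)\geq P_{n}(p^{\sigma})/N-m(\sigma)\geq(1+1/N)f(\sigma).
\]
Let $\lambda=(1+1/N)^{1/N}>1$. Then $f\leq\max_{1\leq n\leq N}\lambda^{-n}Q^{n}f$. The function $F=\max_{0\leq n<N}\lambda^{-n}Q^{n}f$ is nonnegative, bounded and not identically zero, and
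\[
\lambda^{-1}QF\geq\max_{1\leq n\leq N}\lambda^{-n}Q^{n}f\geq F.
\]

Let $\eta>0$. At each $\sigma$ with $F(\sigma)>0$, let household $1$ of generation $\sigma$ give up $\eta F(\sigma)\one$ at $\sigma$ and receive $\eta B(\sigma s)\one$ at each $\sigma s$, where
\[
B(\sigma s)=\frac{\lambda F(\sigma)}{(QF)(\sigma)}\,F(\sigma s).
\]
This is feasible, because $B(\sigma s)\leq F(\sigma s)$. Also $B(\sigma s)\leq\lambda F(\sigma)/\kappa$, because $(QF)(\sigma)\geq\kappa F(\sigma s)$. So the change in the household's bundle has sup norm at most $\eta\lambda F(\sigma)/\kappa$. Its value at the prices $p_{\sigma}/\Vert p(\sigma)\Vert$ is $\eta(\lambda-1)F(\sigma)$.

By (F1) and Assumption \ref{assD}, the demands of these households lie in a compact subset of $\R^{LW}_{++}$. The gradient of utility at each demand is a positive multiple of $p_{\sigma}/\Vert p(\sigma)\Vert$, with a factor bounded away from zero. By uniform continuity of the gradient, a single small $\eta$ makes all these households strictly better off. So $p$ is not optimal, which proves (iii).

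Finally, $\Hc^{PO}(\E)=\{p\in\Hc(\E)\mid m\geq\delta\}$ is compact by (F1) and non-empty by Theorem \ref{thmMonetary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmStationary}]
By the proof of Theorem \ref{thmMarkov}, the economy is weakly prone to savings. By Theorem \ref{thmMonetary} and (F1), the set $Y_{\delta}=\{(s,p)\in Y\mid m\geq\delta\}$ is non-empty and compact. By (F2), each continuous map $(s,p)\mapsto(s',p^{s'})$ sends it into itself. The process on $Y_{\delta}$ is therefore Feller. By the Krylov--Bogolyubov theorem, its invariant probability measures form a non-empty compact convex set, and any extreme point of this set is ergodic. Every equilibrium in $Y_{\delta}$ is monetary and has $P_{n}\leq\bar m/\delta$, so it is optimal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemMantel}]
Let $a_{j}\in\R^{n}_{++}$ have coordinates $a_{jj}=2/(n+1)$ and $a_{ji}=1/(n+1)$ for $i\neq j$. The matrix $(a_{ji})$ is invertible, and its rows and columns sum to one. For $K>0$, define the homogeneous functions
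\[
E_{i}(p)=e^{-g_{i}(p)/K}\prod_{j}(a_{j}\cdot p)^{a_{ji}}.
\]
At every point of the closed unit simplex, the product over $j$ has a strictly positive gradient, and its Hessian is negative definite in directions tangent to the simplex. Fix $K$ so large that each $E_{i}$ has the same properties, for all values of the parameter. Then $E_{i}$ is concave on $\R^{n}_{+}$.

Household $i$ owns $K$ units of commodity $i$ and has utility
\[
u^{i}(c)=\min_{q\geq0,\ \Vert q\Vert=1}\frac{q\cdot c}{E_{i}(q)}.
\]
This function is jointly continuous in $c$ and the parameter. It is concave and has no local maxima in $c$.

At prices $p\gg0$ and wealth $J>0$, an affordable $c$ has $u^{i}(c)\leq J/E_{i}(p)$. Equality holds exactly when $q\cdot c-JE_{i}(q)/E_{i}(p)$ is nonnegative on $\R^{n}_{+}$ and vanishes at $q=p$. The first-order condition at $q=p$ forces $c=J\nabla\log E_{i}(p)$. By concavity and Euler's identity, this bundle does attain equality. So demand is unique, and aggregate demand is
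\[
\sum_{i}Kp_{i}\nabla\log E_{i}(p)=K\sum_{j}a_{j}-\sum_{i}p_{i}\nabla g_{i}(p)=K\one+g(p).
\]
The last step differentiates the identity $p\cdot g(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCounter}]
Let $S=\{1,2\}$, $L=2$ and $A=1$, and let $\Theta$ be a singleton.

\smallskip
\emph{Step 1: the economy.} A generation faces prices $p=(p_{0},p_{1},p_{2})\in\R^{6}_{++}$, where $p_{0}\in\R^{2}_{++}$ applies when it is young and $p_{s}$ when it is old after shock $s$. Define
\[
y=\frac{p_{01}}{\Vert p_{0}\Vert}-\frac12,\qquad q_{s}=\frac{\Vert p_{s}\Vert}{\Vert p_{0}\Vert},\qquad R_{1}=\frac{2}{1+(32y)^{2}},\qquad R_{2}=\frac1{60},\qquad R=1+R_{1}+R_{2}.
\]
With $\lambda_{1}=8$, $\lambda_{2}=1/16$ and $\psi(x)=\tanh(4x)/4$, define also
\[
b=1-\frac{1+q_{1}+q_{2}}{R},\qquad\gamma_{s}=\psi(\lambda_{s}y+b).
\]
Let $\phi$ be a smooth odd function with $\phi(y)=y$ on $[0,1/4]$ and $0\leq\phi(y)\leq\min\{y,1/3\}$ for $y\geq0$. The six budget shares $\alpha_{k}(p)$ are
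\[
\frac1R\Big(\frac12+\phi(y),\ \frac12-\phi(y)\Big)\ \text{when young},\qquad\frac{R_{s}}R\Big(\frac12+\gamma_{s},\ \frac12-\gamma_{s}\Big)\ \text{after shock }s.
\]
They sum to one and are bounded below by some $\alpha_{*}\in(0,1/6)$. Let $\chi(p)\in[0,1]$ be smooth and homogeneous of degree zero, equal to $1$ if all $p_{k}\geq\alpha_{*}\Vert p\Vert/2$, and equal to $0$ near the boundary. Set
\[
\zeta_{k}(p)=\Big(\chi\alpha_{k}+\frac{1-\chi}{6}\Big)\frac{\Vert p\Vert}{p_{k}}-1.
\]
A household with utility $\prod_{k}c_{k}$ and endowment $\one$ has excess demand $\Vert p\Vert/(6p_{k})-1$. The difference between $\zeta$ and this function satisfies the hypotheses of Lemma \ref{lemMantel}. So $\zeta$ is generated by seven households that satisfy Assumptions \ref{assH}--\ref{assD}. Optimal equilibria exist by Theorem \ref{thmMarkov}.

\smallskip
\emph{Step 2: the equilibrium equations.} Take any equilibrium and a node $\sigma$ with $|\sigma|\geq1$. Write $y(\sigma)$ for the value of $y$ at its prices. Every generation has $\zeta_{k}>-1$, so market clearing gives $\zeta_{k}<1$ for generation $\sigma$. Hence $p_{k}>\alpha_{*}\Vert p\Vert/2$ and $\chi=1$.

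The young then save $b\Vert p(\sigma)\Vert$, so $b=m(\sigma)$. The old have $m(\sigma s)=R_{s}(1-b)/q_{s}-1$. Therefore
\begin{equation}\label{eqQ}
q_{s}=R_{s}\,\frac{1-m(\sigma)}{1+m(\sigma s)}\leq R_{s}.
\end{equation}

At the node $\sigma s$, write $y'=y(\sigma s)$. The difference $\zeta_{1}-\zeta_{2}$ between the excess demands for the two commodities has the sign of $\phi(y')-y'$ for the young, and the sign of $\gamma_{s}-y'$ for the old. The two differences must cancel. If $y'\geq1/4$, the first is nonpositive and the second is negative, which is impossible. The case $y'\leq-1/4$ is symmetric. So $\phi(y')=y'$, and hence
\begin{equation}\label{eqY}
y(\sigma s)=\psi\big(\lambda_{s}y(\sigma)+m(\sigma)\big).
\end{equation}

\smallskip
\emph{Step 3: $y(\sigma)\geq0$ implies $m(\sigma)=0$.} Suppose first that $y=y(\sigma)>0$. Since $\tanh x\geq x/(1+x)$ for $x\geq0$, (\ref{eqY}) gives $y(\sigma s)>0$ and $y/y(\sigma s)\leq1/\lambda_{s}+4y$. By (\ref{eqQ}) and $y<1/2$,
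\[
\sum_{s}q_{s}\frac{y}{y(\sigma s)}\leq\frac{1+32y}{4(1+(32y)^{2})}+\frac{18}{60}\leq\frac23.
\]
Iterating, and using $1/y(\tau)\geq1$ at all $\tau\geq\sigma$, we obtain $P_{n}(p^{\sigma})\leq(2/3)^{n}/y$. By (\ref{eqKey}), $m(\sigma)\leq\bar mP_{n}(p^{\sigma})\to0$.

Now suppose that $y(\sigma)=0$ and $m(\sigma)>0$. By (\ref{eqY}), both successors have $y>0$, and so they have $m=0$. This contradicts (\ref{eqAdd}).

\smallskip
\emph{Step 4: an equilibrium with $y\equiv m\equiv0$ is not optimal.} In such an equilibrium, every generation born at date $1$ or later faces the same relative prices, with $q_{1}+q_{2}=2+1/60>1$. Let each of their Cobb--Douglas households give up $\eta\one$ when young and receive $\eta\one$ when old, after either shock. This is feasible, and for small $\eta>0$ it makes all of them better off.

\smallskip
\emph{Step 5: stationary equilibria.} Take a stationary equilibrium. Let $(y_{t},m_{t})$ be the stationary sequence of values along the random history $(s_{t})$. We have $\lambda_{s_{1}}\cdots\lambda_{s_{t}}\to0$ almost surely, because $\lambda_{1}\lambda_{2}<1$ and the shocks are equally likely.

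Since $m_{t}\geq0$ and $|\psi(x)|\leq|x|$, equation (\ref{eqY}) gives $y_{t+1}^{-}\leq\lambda_{s_{t+1}}y_{t}^{-}$ for $t\geq1$. So $y_{t}^{-}\to0$ almost surely, and by stationarity $y_{t}\geq0$ almost surely. By Step 3 and stationarity, $m_{t}=0$ almost surely. Then (\ref{eqY}) gives $y_{t+1}\leq\lambda_{s_{t+1}}y_{t}$, and the same argument shows that $y_{t}=0$ almost surely.

Every finite history has positive probability. So almost every equilibrium has $y\equiv m\equiv0$, and by Step 4 it is not optimal.

\smallskip
\emph{Step 6: the initial generation.} Let $\G$ be one household with utility $c_{1}c_{2}$ and endowment $(1,1)$, who holds all the money. In an equilibrium of $(\E,\G)$, markets also clear at the root, so Steps 2 and 3 apply there as well. The initial household spends equal amounts on the two commodities. So the argument for (\ref{eqY}) gives $y(\rt)=0$. By Step 3, $m(\rt)=0$. Hence $m\equiv0$ and, by (\ref{eqY}), $y\equiv0$. By Step 4, the equilibrium is not optimal.
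\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aiyagari, S. R. and D. Peled (1991). Dominant root characterization of Pareto optimality and the existence of optimal equilibria in stochastic overlapping generations models. \emph{Journal of Economic Theory} 54, 69--83.

Balasko, Y. and K. Shell (1980). The overlapping-generations model, I: The case of pure exchange without money. \emph{Journal of Economic Theory} 23, 281--306.

Barbie, M. and M. Hillebrand (2018). Bubbly Markov equilibria. \emph{Economic Theory} 66, 627--679.

Barbie, M. and A. Kaul (2022). Pareto optimality and existence of monetary equilibria in a stochastic OLG model: A recursive approach. Working paper, University of Cologne.

Benveniste, L. M. and D. Cass (1986). On the existence of optimal stationary equilibria with a fixed supply of fiat money: I. The case of a single consumer. \emph{Journal of Political Economy} 94, 402--417.

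Bloise, G. and F. L. Calciano (2008). A characterization of inefficiency in stochastic overlapping generations economies. \emph{Journal of Economic Theory} 143, 442--468.

Burke, J. L. (1995). Existence of a Pareto-optimal equilibrium in nearly-stationary overlapping-generations economies. \emph{Economic Theory} 5, 247--261.

Cass, D. (1972). On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization. \emph{Journal of Economic Theory} 4, 200--223.

Cass, D., M. Okuno and I. Zilcha (1979). The role of money in supporting the Pareto optimality of competitive equilibrium in consumption-loan type models. \emph{Journal of Economic Theory} 20, 41--80.

Chattopadhyay, S. and P. Gottardi (1999). Stochastic OLG models, market structure, and optimality. \emph{Journal of Economic Theory} 89, 21--67.

Dognini, L. L. B. (2025). Existence and calculation of optimal monetary equilibria on overlapping generations economies. arXiv:2509.19019.

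Dognini, L. L. B. (2026). Selection of efficient monetary equilibria through aggregate real savings-based Taylor rule. arXiv:2607.06599.

Duffie, D., J. Geanakoplos, A. Mas-Colell and A. McLennan (1994). Stationary Markov equilibria. \emph{Econometrica} 62, 745--781.

Hahn, F. H. (1965). On some problems of proving the existence of an equilibrium in a monetary economy. In F. H. Hahn and F. P. R. Brechling (eds.), \emph{The Theory of Interest Rates}. Macmillan.

Kehoe, T. J. and D. K. Levine (1984). Regularity in overlapping generations exchange economies. \emph{Journal of Mathematical Economics} 13, 69--93.

Kesten, H. (1975). Sums of stationary sequences cannot grow slower than linearly. \emph{Proceedings of the American Mathematical Society} 49, 205--211.

Mantel, R. R. (1976). Homothetic preferences and community excess demand functions. \emph{Journal of Economic Theory} 12, 197--201.

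Manuelli, R. (1990). Existence and optimality of currency equilibrium in stochastic overlapping generations models: The pure endowment case. \emph{Journal of Economic Theory} 51, 268--294.

Mas-Colell, A., M. D. Whinston and J. R. Green (1995). \emph{Microeconomic Theory}. Oxford University Press.

Okuno, M. and I. Zilcha (1983). Optimal steady-state in stationary consumption-loan type models. \emph{Journal of Economic Theory} 31, 355--363.

Samuelson, P. A. (1958). An exact consumption-loan model of interest with or without the social contrivance of money. \emph{Journal of Political Economy} 66, 467--482.

Spear, S. E. (1985). Rational expectations in the overlapping generations model. \emph{Journal of Economic Theory} 35, 251--275.

Wallace, N. (1980). The overlapping generations model of fiat money. In J. H. Kareken and N. Wallace (eds.), \emph{Models of Monetary Economies}. Federal Reserve Bank of Minneapolis.

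\endgroup
\end{document}
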